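\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Spherical polarization]{Spherical polarization and \\ the Hardy--Littlewood--Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, elementary proof of the sharp HLS inequality, with all cases of equality, for every $0<\lambda<N$. It rests on a two-point inequality for reflections in spheres, and the only compactness it needs is the weak-$*$ compactness of a ball in $L^\infty$. The logarithmic HLS inequality and its optimizers follow in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

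Frank and Lieb \cite{FrLi1,FrLi2} found a geometric explanation for the form of the optimizers in the Hardy--Littlewood--Sobolev (HLS) inequality: an optimizer is invariant under reflection in every sphere or plane that cuts its mass in half. Their argument has three substantial parts. These are the existence of an optimizer, reflection positivity (supplemented by unique continuation in a borderline case), and an extension to measures of a lemma of Li and Zhu \cite{LZh}.

In this note we keep the geometric idea and do without all three parts. In place of reflection positivity we use a pointwise comparison of two distances. The operation that exploits this comparison respects a pointwise upper bound, so we can work in a class of functions where a maximizer exists for soft reasons. Finally, a change of variables gives the potential of an invariant function. The sharp constant and the optimizers then come from H\"older's inequality.

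\subsection{Polarization}

To \textbf{polarize} a function with respect to a plane is to compare its values at each pair of mirror points and to put the larger one on a chosen side. This device goes back to Wolontis \cite{Wo} and to Baernstein and Taylor \cite{BaTa}; see also \cite{BrSo}. It has been used to prove symmetry of optimizers, for instance in \cite{BaWeWi,MoVS}. Polarization of sets with respect to spheres is familiar in the study of conformal capacity \cite{PoSo}.

We shall polarize functions \textbf{with respect to spheres}, including the Jacobian factor that preserves the $L^p$ norm. The HLS integral does not decrease, because two points on the same side of a sphere interact more strongly than one of them does with the image of the other. The same fact drives the methods of moving planes and spheres for integral equations \cite{ChLiOu,L}. It holds for the kernel $|x-y|^{-\lambda}$ with any $\lambda>0$, whereas reflection positivity requires $\lambda\geq N-2$.

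\subsection{The HLS inequality}

Throughout, $0<\lambda<N$, $p=2N/(2N-\lambda)$ and
$$
I_\lambda[f,g] := \iint_{\R^N\times\R^N} \frac{\overline{f(x)}\, g(y)}{|x-y|^{\lambda}} \,dx\,dy \,,
\qquad I_\lambda[f]:=I_\lambda[f,f] \,.
$$
The inequality in question is
\begin{equation}\label{eq:hls}
\big| I_\lambda[f,g] \big| \leq \mathcal H_{N,\lambda}\, \|f\|_p \|g\|_p \,.
\end{equation}
Its sharp constant and optimizers were determined by Lieb \cite{Li}. That proof, like the proof by competing symmetries of Carlen and Loss \cite{CaLo}, uses Riesz's rearrangement inequality in its strict form and stereographic projection. The proof in \cite{FrLi1,FrLi2} covers $\lambda\geq N-2$, and a proof by fast diffusion \cite{CaCaLo} covers $\lambda=N-2$. For general $\lambda$, the proof in \cite{FrLi3} combines the existence of an optimizer with a center of mass normalization, the second variation and the Funk--Hecke formula. Hang and Wang \cite{HaWa} showed how to avoid the first two of these steps by subcritical approximation. They treat the Heisenberg group and point out that their method also applies to \eqref{eq:hls}.

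None of these tools is needed below, nor is an Euler--Lagrange equation or the non-sharp form of \eqref{eq:hls}. We do rearrange, but only two values at a time, and no sequence of rearrangements has to converge.

Several further ideas are borrowed. The restriction to functions bounded by a multiple of the expected optimizer appears in the method of Carlen and Loss \cite{CaLo}, \cite[Ch.~4]{LiLo}. In \cite{FrLi1} the $N$ coordinate reflections are composed in order to show that every plane through the origin bisects the mass; we add one inversion to this product. The relation between the value of an invariant function at a point and the radius of the invariant sphere about that point occurs in \cite{LZh,L}. What appears to be new is the use of spherical polarization under a pointwise bound, and the resulting proof as a whole.

We also treat the logarithmic HLS inequality of Carlen and Loss \cite{CaLo1} and Beckner \cite{Be}. For probability densities $f$ and $g$ let
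\begin{equation}\label{eq:defj}
J[f,g] := -\frac1{2N} \iint_{\R^N\times\R^N} f(x) g(y) \log\left( f(x) g(y) |x-y|^{2N} \right) dx\,dy
\end{equation}
and $J[f]:=J[f,f]$. We shall see that this integral always exists in $[-\infty,\infty)$. If $f\log f$ and $g\log g$ are integrable, it takes the usual form
\begin{equation}\label{eq:usualj}
\iint f(x) \log\frac1{|x-y|}\, g(y)\,dx\,dy - \frac1{2N}\int f\log f\,dx - \frac1{2N}\int g\log g\,dx \,.
\end{equation}

\section{Main results}

The following two theorems contain Theorems 2.1 and 2.2 of \cite{FrLi2}, without the restrictions on $\lambda$ and $N$ made there.

\begin{theorem}[\textbf{HLS inequality}]\label{hls}
Let $N\geq1$ and $0<\lambda<N$. Inequality \eqref{eq:hls} is valid for all $f,g\in L^p(\R^N)$ with
\begin{equation}\label{eq:const}
\mathcal H_{N,\lambda} = \pi^{\lambda/2}\, \frac{\Gamma((N-\lambda)/2)}{\Gamma(N-\lambda/2)} \left(\frac{\Gamma(N)}{\Gamma(N/2)}\right)^{1-\lambda/N} .
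\end{equation}
For $f,g\not\equiv0$ it is an equality exactly when both functions are complex multiples of $(b^2+|x-a|^2)^{-(2N-\lambda)/2}$, with the same $a\in\R^N$ and $b>0$.
\end{theorem}

The only integral we need to evaluate is the beta integral
\begin{equation}\label{eq:beta}
\int_{\R^N} (1+|x|^2)^{-\mu}\,dx = \pi^{N/2}\,\frac{\Gamma(\mu-N/2)}{\Gamma(\mu)}\,,\qquad \mu>N/2 \,.
\end{equation}
With $A:=\pi^{N/2}\Gamma(N/2)/\Gamma(N)$ we put
$$
\sigma(x) := A^{-1}(1+|x|^2)^{-N} \,,\qquad h:=\sigma^{1/p} \,.
$$
Thus $\sigma$ is a probability density and $\|h\|_p=\|h^{p-1}\|_{p'}=1$, where $p'=2N/\lambda$.

\begin{theorem}[\textbf{Logarithmic HLS inequality}]\label{loghls}
Let $N\geq 1$ and $\psi=\Gamma'/\Gamma$. All probability densities $f,g$ on $\R^N$ satisfy
$$
J[f,g]\leq \mathcal H_N := \frac12\log\pi + \frac12\big(\psi(N)-\psi(N/2)\big) - \frac1N\log\frac{\Gamma(N)}{\Gamma(N/2)} \,.
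$$
This is an equality exactly when $f(x)=g(x)=A^{-1}b^N(b^2+|x-a|^2)^{-N}$ for some $a\in\R^N$ and $b>0$.
\end{theorem}

\subsection*{Outline of the proofs of Theorems \ref{hls} and \ref{loghls}}

We state two ingredients, deduce both theorems from them, and prove the ingredients in Section \ref{sec:pol}. Relations between $L^p$ functions are understood almost everywhere.

The letter $B$ stands for an open ball or an open half-space. To $B$ we attach the reflection $\Theta_B$ in its boundary, a scale factor $s$, and a function $\beta$ with $B=\{\beta>0\}$. For $B=\{|x-a|<r\}$ these are
$$
\Theta_B(x) = a+\frac{r^2(x-a)}{|x-a|^2}\,,\qquad s(x)=\frac r{|x-a|}\,,\qquad \beta(x)=\frac{r^2-|x-a|^2}{r} \,,
$$
and for $B=\{x\cdot e>t\}$ with $|e|=1$ they are
$$
\Theta_B(x) = x-2(x\cdot e-t)e\,,\qquad s(x)=1\,,\qquad \beta(x)=2(x\cdot e-t)\,.
$$
Up to null sets, $\Theta_B$ is an involution that exchanges $B$ and $B^c$, and its Jacobian has modulus $s^{2N}$. Consequently
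$$
(\Theta_B f)(x) := s(x)^{2N-\lambda} f(\Theta_B(x))
$$
defines an order preserving involution on functions, and for $f\geq0$
\begin{equation}\label{eq:mass}
\int_B (\Theta_B f)^p\,dx = \int_{B^c} f^p\,dx \,.
\end{equation}

Let $0\leq f\in L^p(\R^N)$. We say that $B$ \emph{bisects} $f^p$ if $\int_B f^p\,dx=\int_{B^c}f^p\,dx$. We call $f$ \emph{symmetric} if $\Theta_Bf=f$ for every $B$ that bisects $f^p$. The two \emph{polarizations} of $f$ with respect to $B$ are
$$
f^\sharp := \begin{cases} \max\{f,\Theta_Bf\} & \text{in } B\,,\\ \min\{f,\Theta_Bf\} & \text{in } B^c\,,\end{cases}
\qquad
f^\flat := \begin{cases} \min\{f,\Theta_Bf\} & \text{in } B\,,\\ \max\{f,\Theta_Bf\} & \text{in } B^c\,.\end{cases}
$$
We write $v_\pm=\max\{\pm v,0\}$.

\begin{theorem}[\textbf{Polarization in planes and spheres}]\label{pol}
Let $0\leq f\in L^p(\R^N)$ and let $B$ be a ball or a half-space.
\begin{enumerate}
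\item[(a)] One has $\|f^\sharp\|_p=\|f^\flat\|_p=\|f\|_p$. If $f\leq Mh$ for a constant $M$, then $f^\sharp\leq Mh$ or $f^\flat\leq Mh$.
\item[(b)] With $v:=f-\Theta_Bf$ one has, as an identity in $[0,\infty]$,
\begin{equation}\label{eq:gain}
I_\lambda[f^\sharp] = I_\lambda[f^\flat] = I_\lambda[f] + 2\iint_{B\times B} v_+(x)\, K_\lambda(x,y)\, v_-(y)\,dx\,dy \,,
\end{equation}
where
$$
K_\lambda(x,y) := |x-y|^{-\lambda} - \left(|x-y|^2+\beta(x)\beta(y)\right)^{-\lambda/2} >0 \,.
$$
\item[(c)] If $B$ bisects $f^p$ and $\Theta_Bf\neq f$, then the last integral in \eqref{eq:gain} is strictly positive.
\end{enumerate}
\end{theorem}

We call $f$ \emph{centered} if $f^p$ is bisected by the unit ball and by each of the half-spaces $\{x_j>0\}$, $j=1,\ldots,N$. Every $f$ can be centered by a substitution
\begin{equation}\label{eq:sim}
f(x)\mapsto b^{N/p} f(a+bx)\,,\qquad a\in\R^N\,,\ b>0\,.
\end{equation}
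Indeed, the intermediate value theorem provides first the coordinates of $a$ and then $b$. These substitutions preserve the $L^p$ norm and the property of being symmetric. When applied to both arguments they also preserve $I_\lambda$.

The second ingredient concerns the potential $U_f(x):=\int_{\R^N} |x-y|^{-\lambda} f(y)\,dy$.

\begin{theorem}[\textbf{Potential of a symmetric function}]\label{pot}
With $\mathcal H_{N,\lambda}$ defined by \eqref{eq:const}, one has $U_h=\mathcal H_{N,\lambda}\,h^{p-1}$ everywhere. If $0\leq f\in L^p(\R^N)$ is symmetric and centered, then for all $0\leq g\in L^p(\R^N)$
\begin{equation}\label{eq:factor}
I_\lambda[f,g] = \mathcal H_{N,\lambda} \int_{\R^N} f h^{p-1}\,dx \int_{\R^N} g h^{p-1}\,dx \,.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{hls}]
\emph{Step 1. A maximizer under a pointwise bound.} For $M>0$ let
$$
\mathcal K_M := \{ f :\ 0\leq f\leq Mh\,,\ \|f\|_p\leq 1\} \,.
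$$
On this set $I_\lambda\leq M^2 I_\lambda[h]=M^2\mathcal H_{N,\lambda}$. Choose a maximizing sequence $f_n$ for $I_\lambda$ in $\mathcal K_M$ such that $f_n/h$ converges weak-$*$ in $L^\infty$, and call the limit $f/h$. Then $f_n\to f$ weakly in $L^p$, and $f\in\mathcal K_M$. For each $x$ the function $h(y)|x-y|^{-\lambda}$ is integrable in $y$, so $U_{f_n}\to U_f$ pointwise. Since $0\leq U_{f_n}\leq MU_h\in L^{p'}$, the convergence also holds in the norm of $L^{p'}$. Hence $I_\lambda[f_n]=\int f_nU_{f_n}\,dx\to I_\lambda[f]$, and $f$ is a maximizer.

\emph{Step 2. The inequality.} For any $B$, one of the two polarizations of this maximizer belongs to $\mathcal K_M$, by part (a) of Theorem \ref{pol}. Parts (b) and (c) therefore force $f$ to be symmetric. Centering $f$ and applying \eqref{eq:factor} and H\"older's inequality, we obtain $I_\lambda[f]\leq\mathcal H_{N,\lambda}$. (The centered function need not lie in $\mathcal K_M$, but it has the same norm and the same value of $I_\lambda$.) Thus $I_\lambda\leq \mathcal H_{N,\lambda}$ on $\mathcal K_M$ for every $M$.

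Now let $f\geq0$ be arbitrary with $\|f\|_p=1$. Since $\min\{f,Mh\}\in\mathcal K_M$, monotone convergence gives $I_\lambda[f]\leq\mathcal H_{N,\lambda}$. To pass to two functions we use the standard formula
$$
|x-y|^{-\lambda} = C\int_{\R^N} |x-z|^{-(N+\lambda)/2}\,|y-z|^{-(N+\lambda)/2}\,dz\,,\qquad C>0\,.
$$
It holds because the integral converges for $x\neq y$, depends only on $|x-y|$ and is homogeneous of degree $-\lambda$. By Tonelli's theorem and $2\xi\eta\leq\xi^2+\eta^2$ it implies
\begin{equation}\label{eq:pd}
I_\lambda[f,g]\leq \tfrac12\left(I_\lambda[f]+I_\lambda[g]\right) \qquad\text{for } f,g\geq0 \,.
\end{equation}
So for complex $f,g$ with $\|f\|_p=\|g\|_p=1$,
\begin{equation}\label{eq:chain}
\big|I_\lambda[f,g]\big| \leq I_\lambda[|f|,|g|] \leq \tfrac12\left(I_\lambda[|f|]+I_\lambda[|g|]\right) \leq \mathcal H_{N,\lambda} \,,
\end{equation}
which is \eqref{eq:hls}.

\emph{Step 3. Equality.} Suppose that equality holds throughout \eqref{eq:chain}. Then $|f|$ maximizes $I_\lambda$ among all non-negative functions of norm one, so it is symmetric by Theorem \ref{pol}. After applying the same substitution \eqref{eq:sim} to $f$ and $g$ we may assume that $|f|$ is centered. Then \eqref{eq:factor} reads
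$$
\int_{\R^N} |f| h^{p-1}\,dx \int_{\R^N} |g| h^{p-1}\,dx = 1 \,.
$$
By H\"older's inequality both factors are at most one, and the case of equality gives $|f|=|g|=h$. Equality in the first step of \eqref{eq:chain} means that $\overline{f(x)}g(y)$ has constant phase. Hence $f$ and $g$ are constant multiples of $h$, and undoing the substitution gives the stated form. Conversely, these functions give equality because $I_\lambda[h]=\int hU_h\,dx=\mathcal H_{N,\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loghls}]
In this proof $\lambda$, and with it $p$, varies. On the set where $f(x)g(y)>0$ let $Z:=(f(x)g(y))^{-1/(2N)}|x-y|^{-1}$. With respect to the probability measure $f(x)g(y)\,dx\,dy$, the integral of $\log Z$ is $J[f,g]$ and the integral of $Z^\lambda$ is $I_\lambda[f^{1/p},g^{1/p}]$. The latter is finite by Theorem \ref{hls}. As $\lambda\downarrow0$, the quotient $(Z^\lambda-1)/\lambda$ decreases to $\log Z$. Hence $J[f,g]$ exists in $[-\infty,\infty)$ and, by monotone convergence,
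\begin{equation}\label{eq:limit}
J[f,g] = \lim_{\lambda\downarrow0} \lambda^{-1}\left( I_\lambda[f^{1/p},g^{1/p}]-1\right) .
\end{equation}
From \eqref{eq:const} we have $\mathcal H_{N,\lambda}=1+\lambda\mathcal H_N+o(\lambda)$. Therefore \eqref{eq:chain} gives
$$
J[f,g]\leq\tfrac12\left(J[f]+J[g]\right)\leq\mathcal H_N \,.
$$
Formula \eqref{eq:limit} also shows that $J[\sigma]=\mathcal H_N$, and that $J$ is unchanged by a common translation and dilation of the two densities. So the stated functions give equality.

Conversely, let $J[f,g]=\mathcal H_N$, so that $J[f]=\mathcal H_N$. Let $B$ bisect $f$ and put $F:=s^{2N} f\circ\Theta_B$. Then $\Theta_B(f^{1/p})=F^{1/p}$ for every $\lambda$. We apply \eqref{eq:gain} to $f^{1/p}$ and bound its left side by Theorem \ref{hls}. With $v_\lambda:=f^{1/p}-F^{1/p}$ this gives
$$
\frac2\lambda\iint_{B\times B} (v_\lambda)_+(x)\, K_\lambda(x,y)\,(v_\lambda)_-(y)\,dx\,dy
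\leq \frac{\mathcal H_{N,\lambda}-I_\lambda[f^{1/p}]}{\lambda} \,.
$$
As $\lambda\downarrow0$ the right side tends to $\mathcal H_N-J[f]=0$, while
$$
\frac2\lambda\, K_\lambda(x,y)\to \log\left(1+\frac{\beta(x)\beta(y)}{|x-y|^2}\right)>0 \,.
$$
By Fatou's lemma, $f-F$ does not change sign in $B$. Its integral over $B$ is zero, so $f=F$ in $B$ and, by reflection, in $\R^N$. Thus $f^{1/p}$ is symmetric for every $\lambda$.

We may assume that $f^{1/p}$ is centered, a condition that does not depend on $\lambda$. Then \eqref{eq:factor} becomes
$$
I_\lambda[f^{1/p},g^{1/p}] = \mathcal H_{N,\lambda}\, m_\lambda(f)\, m_\lambda(g)\,,
\qquad m_\lambda(g):=\int_{\{g>0\}} g\,(\sigma/g)^{\lambda/(2N)}\,dx \,.
$$
As before, $(m_\lambda(g)-1)/\lambda$ is non-decreasing in $\lambda$. Comparison with $\lambda=N$ yields
$$
m_\lambda(g)\leq 1-\frac\lambda{2N}\,\|\sqrt g-\sqrt\sigma\|_2^2 \,,
$$
and likewise for $f$. Inserting these bounds in \eqref{eq:limit} we find
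$$
\mathcal H_N = J[f,g]\leq \mathcal H_N-\frac1{2N}\left(\|\sqrt f-\sqrt\sigma\|_2^2+\|\sqrt g-\sqrt\sigma\|_2^2\right).
$$
Hence $f=g=\sigma$.
\end{proof}

\begin{remark}
In \cite{FrLi2} the functional is written as \eqref{eq:usualj}, under a hypothesis equivalent to $\int f\log_+(f/\sigma)\,dx<\infty$ and the same for $g$. This hypothesis implies $f\log f\in L^1$, so that \eqref{eq:defj} and \eqref{eq:usualj} agree. Indeed, the inequality $\xi\eta\leq \xi\log_+\xi+\exp\eta$ for $\xi,\eta\geq0$ gives
$$
\tfrac14 f\log(1+|x|^2)\leq f\log_+(f/\sigma)+\sigma\,(1+|x|^2)^{1/4} \,,
$$
whence $f\log\sigma\in L^1$. Moreover $f\log(f/\sigma)\geq-\sigma$, whence $f\log(f/\sigma)\in L^1$.
\end{remark}

\section{Polarization in planes and spheres}\label{sec:pol}

It remains to prove Theorems \ref{pol} and \ref{pot}. Both come from the formulas in the first subsection.

\subsection{Reflected distances}

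Fix $B$ and write $\Theta=\Theta_B$. Then
\begin{align}
|\Theta(x)-\Theta(y)|^2 &= s(x)^2 s(y)^2\,|x-y|^2 \,, \label{eq:both}\\
|\Theta(x)-y|^2 &= s(x)^2\left(|x-y|^2+\beta(x)\beta(y)\right) . \label{eq:one}
\end{align}
These identities are checked by expanding the squares. For a ball, which we may take to be centered at the origin, both sides of \eqref{eq:both} equal $r^4|x-y|^2/(|x|^2|y|^2)$, and both sides of \eqref{eq:one} equal $s(x)^2(r^2-2x\cdot y+|x|^2|y|^2/r^2)$. For a half-space, use $\Theta(x)=x-\beta(x)e$ and $2(x-y)\cdot e=\beta(x)-\beta(y)$.

Next take $y=0$ in \eqref{eq:one}, and note that $s^{-2}=1-\beta/r$ for a ball. This gives $s(x)^{-2}(1+|\Theta(x)|^2)=1+|x|^2+\kappa\beta(x)$, and therefore
\begin{equation}\label{eq:thetah}
\Theta h(x) = A^{-1/p}\left(1+|x|^2+\kappa\,\beta(x)\right)^{-N/p} ,
\end{equation}
where $\kappa=(r^2-1-|a|^2)/r$ for $B=\{|x-a|<r\}$ and $\kappa=-2t$ for $B=\{x\cdot e>t\}$.

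\begin{lemma}[\textbf{Folding formula}]\label{fold}
For $x,y\in B$ let
$$
k(x,y):=|x-y|^{-\lambda}\,,\qquad \tilde k(x,y):=\left(|x-y|^2+\beta(x)\beta(y)\right)^{-\lambda/2} .
$$
If $0\leq f\in L^p(\R^N)$, $u:=f+\Theta f$ and $v:=f-\Theta f$, then
\begin{equation}\label{eq:fold}
I_\lambda[f] = \frac12\iint_{B\times B}\Big( (k+\tilde k)\,u(x)u(y) + (k-\tilde k)\,v(x)v(y)\Big)\,dx\,dy \,,
\end{equation}
and the integrand is non-negative.
\end{lemma}

\begin{proof}
Split each of the two integrations in $I_\lambda[f]$ into $B$ and $B^c$, and map $B^c$ to $B$ by $\Theta$. This turns $f(x)\,dx$ on $B^c$ into $s(x)^\lambda\,\Theta f(x)\,dx$ on $B$. The factors $s^\lambda$ cancel against those from \eqref{eq:both} and \eqref{eq:one}. Hence $I_\lambda[f]$ is the integral over $B\times B$ of
$$
k\,\big(f(x)f(y)+\Theta f(x)\,\Theta f(y)\big) + \tilde k\,\big(f(x)\,\Theta f(y)+\Theta f(x)\,f(y)\big) \,.
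$$
Substituting $f=(u+v)/2$ and $\Theta f=(u-v)/2$ gives \eqref{eq:fold}.
\end{proof}

\subsection{Proof of Theorem \ref{pol}}

The functions $\max\{f,\Theta f\}$ and $\min\{f,\Theta f\}$ are fixed by $\Theta$, so $\Theta f^\sharp=f^\flat$. At each point of $B$ the pair $(f^\sharp,\Theta f^\sharp)$ is thus the pair $(f,\Theta f)$ arranged in decreasing order, and $(f^\flat,\Theta f^\flat)$ is the same pair in increasing order.

(a) By \eqref{eq:mass}, $\|f\|_p^p=\int_B(f^p+(\Theta f)^p)\,dx$, and this does not depend on the order. Now let $f\leq Mh$. Then $\min\{f,\Theta f\}\leq Mh$ everywhere, and $\max\{f,\Theta f\}\leq Mh$ wherever $\Theta h\leq h$. By \eqref{eq:thetah}, we have $\Theta h\leq h$ in $B$ if $\kappa\geq0$, and in $B^c$ if $\kappa\leq0$. So $f^\sharp\leq Mh$ in the first case and $f^\flat\leq Mh$ in the second.

(b) Replacing $f$ by $f^\sharp$ or $f^\flat$ leaves $u$ unchanged and replaces $v$ in $B$ by $|v|$ or $-|v|$. We have $k-\tilde k=K_\lambda$, which is symmetric in $x$ and $y$, and positive because $\beta>0$ in $B$. So \eqref{eq:gain} follows from Lemma \ref{fold} and
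$$
|v(x)|\,|v(y)| = v(x)v(y)+2v_+(x)v_-(y)+2v_-(x)v_+(y) \,.
$$

(c) If the integral vanishes, then either $f\geq\Theta f$ throughout $B$ or $f\leq\Theta f$ throughout $B$. If $B$ bisects $f^p$, then $\int_Bf^p\,dx=\int_B(\Theta f)^p\,dx$ by \eqref{eq:mass}. Together these give $f=\Theta f$ in $B$ and, by reflection, in $\R^N$. \qed

\subsection{Proof of Theorem \ref{pot}}

For $a\in\R^N$ consider the ball
$$
B_a := \{x:\ |x-a|^2<1+|a|^2\} = \{x:\ |x|^2-2a\cdot x-1<0\} \,.
$$
We claim that, if $f=h$ or if $f$ is symmetric and centered, then
\begin{equation}\label{eq:great}
\Theta_{B_a}f=f\qquad\text{for all } a\in\R^N \,.
\end{equation}
For $f=h$ this is \eqref{eq:thetah}, since $\kappa=0$ for $B_a$. If $f$ is symmetric and centered, then the measure $f^p\,dx$ is invariant under the $N$ coordinate reflections and under inversion in the unit sphere. It is therefore invariant under their product $x\mapsto -x/|x|^2$. This map multiplies $|x|^2-2a\cdot x-1$ by $-|x|^{-2}$, so it exchanges $B_a$ and $B_a^c$ up to null sets. Hence $B_a$ bisects $f^p$, and \eqref{eq:great} follows because $f$ is symmetric.

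We now integrate \eqref{eq:great} over $\R^N$ and substitute $x=\Theta_{B_a}(y)$. This gives
$$
\int_{\R^N} f\,dx = \int_{\R^N}\Theta_{B_a}f\,dx = \int_{\R^N} s(y)^\lambda f(y)\,dy = (1+|a|^2)^{\lambda/2}\,U_f(a) \,.
$$
Since $h^{p-1}(a)=A^{-\lambda/(2N)}(1+|a|^2)^{-\lambda/2}$, we have shown that
$$
U_f=c_f\,h^{p-1}\,,\qquad c_f:=A^{\lambda/(2N)}\int_{\R^N}f\,dx\in[0,\infty] \,.
$$
For $f=h$, formula \eqref{eq:beta} gives
$$
c_h = A^{\lambda/N-1}\,\pi^{N/2}\,\frac{\Gamma((N-\lambda)/2)}{\Gamma(N-\lambda/2)} = \mathcal H_{N,\lambda} \,,
$$
which is the first assertion. For symmetric and centered $f$, Tonelli's theorem then gives
$$
c_f = \int_{\R^N} h\,U_f\,dx = \int_{\R^N} f\,U_h\,dx = \mathcal H_{N,\lambda}\int_{\R^N} fh^{p-1}\,dx \,.
$$
Since $I_\lambda[f,g]=\int g\,U_f\,dx=c_f\int gh^{p-1}\,dx$, this proves \eqref{eq:factor}. \qed

\end{document}
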